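# General solution and interaction bounds for speed-of-light pulses in the massless nonlinear Dirac equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the massless nonlinear Dirac equation in $1+1$ dimensions with scalar-scalar self-interaction and an external potential $V(x)$, for arbitrary initial data of finite charge $Q$. For a constant potential we solve the initial-value problem by linear operations, and obtain formulas for the two outgoing speed-of-light pulses and their charges. We prove that the total self-interaction $\mathcal I=\iint(\bar\Psi\Psi)^2dx\,dt$ is then at most $5Q^2$, and that the exponent $2$ is optimal. For general potentials the pulses still separate, but the optimal bound on $\mathcal I$, which we determine exactly, grows like $e^{1+Q/2}$. One smooth potential barrier attains this bound for every $Q$.

## I. Introduction

The nonlinear Dirac (NLD) equation with scalar-scalar self-interaction is the classical field equation of the Soler and Gross-Neveu models [1,2]. Equations of this type also describe light in waveguide arrays [3] and condensates in honeycomb lattices [4].

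Quintero, Mertens, Cooper, Saxena and Bishop [5] investigated the massless equation in $1+1$ dimensions with a barrier, a well and a constant potential. Their simulations showed an initial pulse separating into two linear pulses that move at the speed of light. For the constant potential they also found exact solutions. The nonlinear term vanishes identically on those solutions, so they do not describe the interaction during the separation.

Without an external potential, global existence was proved by Huh [6], who refined an idea of Delgado [7]. It was extended to square-integrable data in [8–10]. Zhang and Zhao [11] then proved that every solution tends to a pair of traveling waves. Their profiles are integrals over the unknown solution, and their estimates grow exponentially with the charge.

The equation without potential is also integrable [12,13], and families of soliton solutions are known [13,14]. For related models, Krichever's nonlinear d'Alembert formula [15] and its geometric versions [16,17] reduce the Cauchy problem to a loop-group factorization. For noncompact groups this factorization can fail at some points [17]. We know of no solution formula proved for all finite-charge data of the NLD equation, and of no bound on the interaction that is better than exponential in the charge.

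In this paper we obtain both for a constant potential. The solution at each point is given by a linear integral equation that is always uniquely solvable, and the total self-interaction is at most $5Q^2$. We also find the best bound valid for all potentials, which is exponential. The quadratic law is therefore a special property of the constant potential.

In Sec. II we treat an arbitrary potential. The proof of splitting there is a direct adaptation of [6,11], whereas the optimal bound is new. In Sec. III we derive the general solution for a constant potential, and in Sec. IV we prove the quadratic bound. Section V contains our conclusions. Charge conservation and global existence are treated in the Appendix.

## II. Splitting of pulses for the massless NLD equation with a potential

With $\gamma^0=\sigma_3$, $\gamma^1=i\sigma_2$ and the coupling scaled to one, the equation for $\Psi=(\psi,\chi)^T$ is

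$$
i\gamma^\mu\partial_\mu\Psi+(\bar\Psi\Psi)\Psi=\gamma^0V(x)\Psi . \tag{1}
$$

We assume only that $V$ is real and locally integrable. Let

$$
u=\frac{\psi+\chi}{\sqrt2},\qquad v=\frac{i(\psi-\chi)}{\sqrt2},\qquad a=x-t,\qquad b=x+t . \tag{2}
$$

For complex numbers we write $u\wedge v=\operatorname{Im}(\bar uv)$, and we set $\bar uv=r+is$. Then $\bar\Psi\Psi=2s$, and Eq. (1) becomes

$$
u_b=sv-\tfrac i2Vu,\qquad v_a=su+\tfrac i2Vv, \tag{3}
$$

where the subscripts $a,b$ denote derivatives. The charge density is $\rho=|u|^2+|v|^2$. The data $u_0,v_0$, given on the line $a=b$, are arbitrary apart from $Q=\int\rho_0\,dx<\infty$. The total self-interaction is

$$
\mathcal I=\iint_{\mathbb R^2}(\bar\Psi\Psi)^2\,dx\,dt=2\iint_{\mathbb R^2}s^2\,da\,db . \tag{4}
$$

By a solution we mean a pair that satisfies Eq. (3), integrated along the characteristics, and has finite norm

$$
\big\|\sup\nolimits_b|u|\big\|_{L^2(da)}+\big\|\sup\nolimits_a|v|\big\|_{L^2(db)} . \tag{5}
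$$

The Appendix shows that the solution exists, is unique, and depends continuously on the data in this norm. It also shows that

$$
e^{-Q}|u_0(a)|^2\le|u|^2\le e^{Q}|u_0(a)|^2,\qquad e^{-Q}|v_0(b)|^2\le|v|^2\le e^{Q}|v_0(b)|^2 . \tag{6}
$$

Let $W(x)=\int_0^xV$. By Eqs. (3) and (6), $\partial_b(e^{iW}u)$ is bounded by a constant times $|u_0(a)||v_0(b)|^2$, which is integrable in $b$. Hence $e^{iW}u$ has a limit $u_+(a)$ as $b\to\infty$. Likewise $e^{-iW}v$ has a limit $v_+(b)$ as $a\to-\infty$. Dominated convergence gives

$$
\|u-e^{-iW(x)}u_+(x-t)\|_{L^2(dx)}+\|v-e^{iW(x)}v_+(x+t)\|_{L^2(dx)}\to0\qquad(t\to\infty). \tag{7}
$$

The two comparison functions solve the massless linear Dirac equation with the potential $V$. By Eq. (6), both are nonzero whenever $u_0$ and $v_0$ are. This proves the splitting observed in [5]. Every pair of square-integrable profiles $u_+,v_+$ arises from exactly one initial condition (see the Appendix).

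We now estimate $\mathcal I$. Equation (3) implies $\partial_b|u|^2=\partial_a|v|^2=2rs$, so there is a function $q$ with

$$
q_a=|u|^2,\qquad q_b=|v|^2,\qquad q_{ab}=2rs .
$$

It is nondecreasing in both variables and increases by $Q$ along the line $a=b$. We normalize it to run from $-Q/2$ to $Q/2$. Define an even function $F\ge0$ parametrically by

$$
q=2\eta-\tanh\eta,\qquad F(q)=\sinh^2\eta-\ln\cosh\eta . \tag{8}
$$

Then $F'=\sinh\eta\cosh\eta$ and $F''=\cosh^2\eta$. Since $q_aq_b=r^2+s^2$,

$$
\partial_b\partial_aF(q)=s^2+(r\cosh\eta+s\sinh\eta)^2 . \tag{9}
$$

For almost every $a$, the function $F'(q)|u|^2$ is absolutely continuous in $b$. We may therefore integrate Eq. (9) first in $b$ and then in $a$. The left-hand side gives

$$
2F(Q/2)-F(q(\infty,-\infty))-F(q(-\infty,\infty))\le2F(Q/2).
$$

Consequently, *for every potential and all data of charge $Q$,*

$$
\mathcal I\le4\left(\sinh^2\eta_Q-\ln\cosh\eta_Q\right),\qquad\text{where}\quad 4\eta_Q-2\tanh\eta_Q=Q . \tag{10}
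$$

The right-hand side behaves like $Q^2/2$ for small $Q$ and like $e^{1+Q/2}$ for large $Q$.

To attain equality we seek a static solution $u=\bar v=\sqrt{\rho/2}\,e^{-i\vartheta/2}$. Equation (3) reduces to

$$
\rho'=\rho^2\sin2\vartheta,\qquad V=\vartheta'/2+\rho\sin^2\vartheta .
$$

These equations are satisfied by

$$
\rho=\frac1{1+\sqrt{1+x^2}},\qquad \vartheta=\frac\pi2+\frac{\arctan x}2,\qquad V=\frac1{2\sqrt{1+x^2}}+\frac1{4(1+x^2)} . \tag{11}
$$

With $x=\sinh2\eta$ we find $q=\int_0^x\rho=2\eta-\tanh\eta$ and $r/s=\cot\vartheta=-\tanh\eta$. Thus the last square in Eq. (9) vanishes.

Now cut off these data to $|x|\le\ell$. The solution is unchanged in the square $|a|,|b|\le\ell$, and $uv=0$ outside it by Eq. (6). Moreover, $q(\infty,-\infty)=q(\ell,-\ell)=0$, and the same holds at the opposite corner. As $\ell$ varies, the charge takes every positive value. Hence *the barrier in Eq. (11) gives equality in Eq. (10) for every $Q$.*

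## III. Exact general solution for a constant potential

A constant potential $V=\omega$ only multiplies the solution by $e^{-i\omega t}$, so we set $V=0$:

$$
u_b=(u\wedge v)\,v,\qquad v_a=(u\wedge v)\,u . \tag{12}
$$

It suffices to consider $t\ge0$, that is $a\le b$, because $(\bar v,\bar u)(x,-t)$ is also a solution.

Write $w=(w_1,w_2)=(u_0,v_0)$, and let $\Pi_1,\Pi_2$ be the projections onto the two summands of $L^2\oplus L^2$. We introduce the real operator

$$
L=\Pi_2+K,\qquad (K\varphi)_j(x)=\sum_{k=1}^2\int_{-\infty}^x\big[w_j(x)\wedge w_k(y)\big]\varphi_k(y)\,dy . \tag{13}
$$

This is a triangular operator of Livšic type [18]. Its eigenvalue equation is an integrated form of the Lax system used in Sec. IV.

Let $\mathcal A$ be the algebra of operators whose kernels vanish for $y>x$ and are bounded by a constant times $\sqrt{\rho_0(x)\rho_0(y)}$. For a product of $n$ elements with constant $C$, the constant is at most $C^nQ^{n-1}/(n-1)!$. Hence every operator in $1+\mathcal A$ has an inverse in $1+\mathcal A$. For the same reason, the series

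$$
(\lambda-L)^{-1}=\sum_{n\ge0}(D_\lambda K)^nD_\lambda,\qquad D_\lambda=(\lambda-\Pi_2)^{-1},
$$

converges for all $\lambda\ne0,1$. We define

$$
\mathcal P=\frac1{2\pi i}\oint_{|\lambda|=1/2}(\lambda-L)^{-1}d\lambda,\qquad G=\mathcal P_{21}\mathcal P_{11}^{-1}. \tag{14}
$$

The Riesz projection $\mathcal P$ is real and $\mathcal P-\Pi_1\in\mathcal A$. Thus $G$ is well defined and has a real Volterra kernel $G(z,y)$.

The operator $T=\mathcal P\Pi_1+(1-\mathcal P)\Pi_2$ lies in $1+\mathcal A$, and $\mathcal PT=\mathcal P\Pi_1$. Therefore $\mathcal P$ has the same range as $\mathcal P\Pi_1$, namely the graph $\{(\phi,G\phi)\}$. In particular, this graph is invariant under $L$. Restricting Volterra kernels to an interval preserves products and inverses, so the invariance also holds on every interval $[a,b]$.

On $[a,b]$ consider the linear system

$$
\phi(y)-\int_y^bG(z,y)\zeta(z)\,dz=u_0(y),\qquad
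\zeta(z)+\int_a^zG(z,y)\phi(y)\,dy=v_0(z). \tag{15}
$$

Systems of this Marchenko type occur in inverse scattering for linear hyperbolic equations [19]. Here the operator is the identity plus a skew-adjoint operator, so its inverse always exists and has norm at most one. We will show that

$$
u(a,b)=\phi(a),\qquad v(a,b)=\zeta(b), \tag{16}
$$

where the endpoint values are read off from Eq. (15).

We first take continuous data of compact support. Then $G(z,y)$ is continuous for $y\le z$. By Fredholm theory, $\phi$ and $\zeta$ are continuous, and continuously differentiable in the parameters $a$ and $b$. Define $u,v$ by Eq. (16); they equal the data when $a=b$. With all operators restricted to $[a,b]$, differentiation of Eq. (15) gives

$$
\begin{aligned}
\phi_b-G^T\zeta_b&=G(b,\cdot)\,v, &\qquad \zeta_b+G\phi_b&=0,\\
\phi_a-G^T\zeta_a&=0, &\qquad \zeta_a+G\phi_a&=G(\cdot,a)\,u .
\end{aligned}
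$$

Put $H=1+G^TG$ and $R=GH^{-1}=(1+GG^T)^{-1}G$. Eliminating $\zeta_b$ and $\phi_a$, we obtain

$$
u_b=R(b,a)\,v,\qquad v_a=R(b,a)\,u . \tag{17}
$$

It remains to show that $R(b,a)=u\wedge v$. The orthogonal projection onto the graph of $G$ is

$$
E=\begin{pmatrix}H^{-1}&R^T\\ R&RG^T\end{pmatrix},
$$

and Eq. (15) says that $Ew=(\phi,G\phi)$ and $(1-E)w=(-G^T\zeta,\zeta)$. Invariance of the graph means $(1-E)LE=0$, and transposition gives $EL^T(1-E)=0$. Hence

$$
EL-LE=E(L-L^T)(1-E). \tag{18}
$$

The kernel of $L-L^T$ is $w_j(x)\wedge w_k(y)$ for all $x,y$. The $(1,2)$ entry of the right-hand side of Eq. (18) therefore has the kernel $\phi(x)\wedge\zeta(y)$.

On the left-hand side, write $E=\Pi_1+E'$, where $E'$ has a bounded kernel. The $(1,2)$ entry is

$$
R^T+K_{12}+(E'K-KE')_{12}.
$$

These kernels are continuous for $x<y$, and we let $x\to a$ and $y\to b$. The kernel $K_{12}$ vanishes for $x<y$. The kernel of $E'K$ is an integral over $[y,b]$ and that of $KE'$ is an integral over $[a,x]$, so both tend to zero. What remains is $R(b,a)=\phi(a)\wedge\zeta(b)$. Thus Eq. (16) solves Eq. (12).

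The charges and the interaction follow from a classical endpoint identity [18]. The kernel of $G^TG$ does not depend on $a$. If $f$ is continuous and independent of $a$, then $\xi=H^{-1}f$ satisfies $H\xi_a=(G^TG)(\cdot,a)\,\xi(a)$, and so

$$
\partial_a\langle f,H^{-1}f\rangle=-\overline{f(a)}\,\xi(a)+\overline{(G^TG\xi)(a)}\,\xi(a)=-|\xi(a)|^2 . \tag{19}
$$

For $f=u_0+G^Tv_0$ we have $\xi=\phi$, which gives

$$
\int_a^b|u(a',b)|^2da'=\langle\phi,H\phi\rangle=\|\phi\|^2+\|G\phi\|^2 .
$$

For $f=G(b,\cdot)$ we have $\xi(a)=R(b,a)=s$. The $b$-derivative of $G^TG$ is the rank-one operator $f\otimes f$, so

$$
\partial_b\ln\det H=\langle f,H^{-1}f\rangle=\int_a^bs(a',b)^2\,da' .
$$

Finally we pass to arbitrary data. The operator $K$ depends continuously on $w\in L^2$ in the Hilbert-Schmidt norm. So does $G$, since

$$
\mathcal P-\Pi_1=\frac1{2\pi i}\oint(\lambda-L)^{-1}KD_\lambda\,d\lambda
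$$

and $\mathcal P_{11}$ is always invertible. The solution of Eq. (15) is then continuous in $L^2$, uniformly in $a$ and $b$. By the Cauchy-Schwarz inequality, the functions

$$
u_0(a)+\int_a^bG(z,a)\zeta(z)\,dz,\qquad v_0(b)-\int_a^bG(b,y)\phi(y)\,dy
$$

are finite and continuous in the norm (5), taken over $a\le b$. The true solution has the same continuity, so all our identities extend by density, including to infinite endpoints.

We have proved the following. *For all data of finite charge, the solution of Eq. (12) for $t\ge0$ is given by Eqs. (13)–(16). The outgoing profiles are $u_+(a)=\phi(a)$, with Eq. (15) posed on $(a,\infty)$, and $v_+(b)=\zeta(b)$, with Eq. (15) posed on $(-\infty,b)$. With Eq. (15) posed on the whole line,*

$$
\|u_+\|^2=\|\phi\|^2+\|G\phi\|^2=Q-\|v_+\|^2,\qquad
\int_0^\infty\!\!\int_{\mathbb R}(\bar\Psi\Psi)^2dx\,dt=2\ln\det(1+G^TG). \tag{20}
$$

The exact two-pulse solutions of [5] correspond to $K=0$, and hence to $G=0$.

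The solitary-wave initial condition simulated in [5] has $G\ne0$, but its evolution is also elementary. Let $0<\omega<1$, $C=\sqrt{1+\omega}$, $S=\sqrt{1-\omega}$ and $\beta=CS$, and set

$$
u=\frac{\beta(C\cosh\beta b+iS\sinh\beta b)}{\mathcal D},\qquad
v=\frac{\beta(S\sinh\beta a+iC\cosh\beta a)}{\mathcal D}, \tag{21}
$$

$$
\mathcal D=C^2\cosh\beta a\cosh\beta b-S^2\sinh\beta a\sinh\beta b=\cosh2\beta t+\omega\cosh2\beta x .
$$

Then $u\wedge v=\beta^2/\mathcal D$, and the quotient rule gives $u_b=\beta^2v/\mathcal D$ and $v_a=\beta^2u/\mathcal D$. At $t=0$ this is the initial condition of [5] with $\mu=g=1$. The solution belongs to the case in which the reduction of [12] is the Liouville equation. Its outgoing charge densities are

$$
|u_+(x)|^2=|v_+(-x)|^2=\frac{\beta^2}{2\omega}\operatorname{sech}^2\beta(x-x_0),\qquad x_0=\frac{\ln(1/\omega)}{2\beta}.
$$

## IV. Total self-interaction for a constant potential

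We keep $V=0$. By continuity in the norm (5), it suffices to bound $\mathcal I$ for smooth data supported in an interval $(-\ell,\ell)$. The solution is then smooth [6], and $s$ vanishes outside the square $\Omega=[-\ell,\ell]^2$.

In this section we regard $u=(u_1,u_2)$ and $v=(v_1,v_2)$ as real vectors, and put $u\wedge\Phi=u_1\Phi_2-u_2\Phi_1$ for $\Phi\in\mathbb C^2$. A Lax pair of Zakharov-Mikhailov type [13] for Eq. (12) is

$$
\Phi_a=\varphi_1u,\qquad\Phi_b=\varphi_2v,\qquad\text{where}\quad
\varphi_1=\frac{u\wedge\Phi}{\lambda},\quad\varphi_2=\frac{v\wedge\Phi}{\lambda-1}. \tag{22}
$$

Indeed, Eqs. (12) and (22) give $\partial_b\varphi_1=s\varphi_2$ and $\partial_a\varphi_2=s\varphi_1$. Both mixed derivatives of $\Phi$ then equal $s(\varphi_1v+\varphi_2u)$, so the system is compatible.

We take $\operatorname{Im}\lambda>0$ and $\Phi(-\ell,-\ell)=(1,i)$. The function $k=\operatorname{Im}(\bar\Phi_1\Phi_2)$ satisfies

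$$
k_a=\operatorname{Im}\lambda\,|\varphi_1|^2,\qquad k_b=\operatorname{Im}\lambda\,|\varphi_2|^2 .
$$

Thus $k\ge1$ on $\Omega$. At each point of $\Omega$, the ratio $m=\Phi_2/\Phi_1$ is therefore a holomorphic map of the upper half $\lambda$-plane into itself.

Our plan is to control $s^2$ by the Jacobian of two functions built from $k$. Quadratic interaction functionals go back to Bony [20] and were applied to this equation in [9]. The new ingredient is that the Schwarz-Pick lemma fixes the sign of the Jacobian for arbitrarily large charge.

Define

$$
p=\ln k,\qquad X=\frac{u_1m-u_2}{\sqrt{\operatorname{Im}m}},\qquad Y=\frac{v_1m-v_2}{\sqrt{\operatorname{Im}m}},
$$

so that $\operatorname{Im}(\bar XY)=s$. Along the semicircle $\lambda(\theta)=(1-ie^{-\theta})^{-1}$ we have

$$
p_a=e^{-\theta}|X|^2,\qquad p_b=e^{\theta}|Y|^2 . \tag{23}
$$

From now on a dot denotes $\partial_\theta$, and everything is evaluated at $\theta=0$, where $\lambda=(1+i)/2$. Since $|\dot\lambda|=\operatorname{Im}\lambda$, the Schwarz-Pick lemma shows that $\nu=\dot m/\operatorname{Im}m$ satisfies $|\nu|\le1$.

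Using $u_1=\operatorname{Im}X/\sqrt{\operatorname{Im}m}$, we find $\partial_\theta|X|^2=-\operatorname{Im}(\nu\bar X^2)$, and similarly for $Y$. Hence

$$
\dot p_a=-|X|^2-\operatorname{Im}(\nu\bar X^2),\qquad \dot p_b=|Y|^2-\operatorname{Im}(\nu\bar Y^2). \tag{24}
$$

In particular,

$$
-2p_a\le\dot p_a\le0,\qquad 0\le\dot p_b\le2p_b . \tag{25}
$$

Because $|X|^2\bar Y^2-|Y|^2\bar X^2=-2is\bar X\bar Y$, the Jacobian of $(p,\dot p)$ satisfies

$$
J=p_a\dot p_b-p_b\dot p_a\ge2|XY|^2-2|s||XY|\ge|XY|^2-s^2 . \tag{26}
$$

Next, $\bar\lambda(\lambda-1)=i/2$ gives $\bar\varphi_1\varphi_2=-2ik\bar XY$. Therefore

$$
k_{ab}=2s\operatorname{Im}\lambda\operatorname{Re}(\bar\varphi_1\varphi_2)=2s^2k,
$$

that is, $p_{ab}=2s^2-|XY|^2$. Combining this with Eq. (26), and using $|XY|\ge|s|$, we arrive at

$$
s^2\le J+p_{ab},\qquad (e^{-p})_{ab}=2e^{-p}\big(|XY|^2-s^2\big)\ge0 . \tag{27}
$$

The integrals of $J$ and $p_{ab}$ over $\Omega$ are boundary terms. Let $P=p(\ell,\ell)$, so that $0\le p\le P$ on $\Omega$. By Green's theorem,

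$$
\iint_\Omega J\,da\,db=\oint_{\partial\Omega}(p-P/2)\,d\dot p .
$$

The function $p$ is monotone on each side of $\Omega$. By Eq. (25), the bottom and left sides each contribute at most $2\int_0^P(P/2-p)_+\,dp=P^2/4$. The top and right sides each contribute at most $2\int_0^P(p-P/2)_+\,dp=P^2/4$. Hence

$$
\iint_\Omega J\,da\,db\le P^2 . \tag{28}
$$

Let $p_1,p_2$ be the values of $p$ at the other two corners $(\ell,-\ell)$ and $(-\ell,\ell)$. Integrating the second relation in Eq. (27) gives

$$
1+e^{-P}\ge e^{-p_1}+e^{-p_2}\ge2e^{-(p_1+p_2)/2}.
$$

It follows that

$$
\iint_\Omega p_{ab}\,da\,db=P-p_1-p_2\le2\ln\cosh(P/2)\le P^2/4 . \tag{29}
$$

It remains to bound $P$, which we do on the line $t=0$. There $\Phi_x=\varphi_1u_0+\varphi_2v_0$. We have $|\lambda|=|\lambda-1|=1/\sqrt2$ and

$$
2|u\cdot\Phi|\,|u\wedge\Phi|\le|u\cdot\Phi|^2+|u\wedge\Phi|^2=|u|^2|\Phi|^2,
$$

and likewise for $v$. Thus $\partial_x|\Phi|^2\le\sqrt2\,\rho_0|\Phi|^2$. This gives $k\le|\Phi|^2/2\le e^{\sqrt2Q}$, and so $P\le\sqrt2\,Q$.

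Equations (4) and (27)–(29) now give $\mathcal I\le\frac52P^2$. Therefore, *for a constant potential and all data of finite charge,*

$$
\iint_{\mathbb R^2}(\bar\Psi\Psi)^2\,dx\,dt\le5Q^2 . \tag{30}
$$

The exponent cannot be lowered. Return to complex notation, and take $\chi(x,0)=0$ and any real $\psi(x,0)=\psi_0(x)$ in $L^2$. Direct substitution shows that

$$
u=\frac{\psi_0(a)}{\sqrt2}e^{i\Theta},\qquad v=\frac{i\psi_0(b)}{\sqrt2}e^{i\Theta},\qquad\Theta=\frac12\int_a^b\psi_0^2\,dx,
$$

solves Eq. (12). Here $\bar\Psi\Psi=\psi_0(x-t)\psi_0(x+t)$, so $\mathcal I=Q^2/2$ for every $Q$.

Equation (30) also limits the duration of the transient seen in [5]. Whatever the shape of the initial pulse, the self-interaction energy $\frac12\int(\bar\Psi\Psi)^2dx$ can exceed a level $\varepsilon$ only for a total time of at most $5Q^2/(2\varepsilon)$.

## V. Conclusions

Every finite-charge solution of the massless NLD equation with a real, locally integrable potential separates into linear pulses moving at the speed of light. For a constant potential, the whole evolution, the outgoing profiles and the division of the charge follow from the linear system (15). In that case the largest total self-interaction at charge $Q$ lies between $Q^2/2$ and $5Q^2$. Over all potentials the largest value is given exactly by Eq. (10), and it grows exponentially.

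We have not determined the best constant in Eq. (30). The sech-shaped barrier and well of [5] are covered by Eqs. (7) and (10), but whether they obey a polynomial bound remains open.

## VI. Appendix: Conservation of charge and global existence

We adapt the method of [6,10] to include the potential. The integrated form of Eq. (3) is

$$
\begin{aligned}
(e^{iW}u)(a,b)&=e^{iW(a)}u_0(a)+\int_a^b(e^{iW}sv)(a,b')\,db',\\
(e^{-iW}v)(a,b)&=e^{-iW(b)}v_0(b)-\int_a^b(e^{-iW}su)(a',b)\,da' .
\end{aligned}\tag{A1}
$$

Fix nonnegative $\alpha_1,\alpha_2\in L^2$. Let $\hat u$ be the point nearest to $u$ in the disc of radius $\alpha_1(a)$ about zero, and define $\hat v$ in the same way with radius $\alpha_2(b)$. In Eq. (A1), replace $sv$ and $su$ by $\hat s\hat v$ and $\hat s\hat u$, where $\hat s=\hat u\wedge\hat v$. Differences then satisfy

$$
|\delta(\hat s\hat v)|\le\alpha_2^2|\delta u|+2\alpha_1\alpha_2|\delta v|,
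$$

and symmetrically for $\hat s\hat u$.

Put $n(x)=\int_{-\infty}^x(\alpha_1^2+\alpha_2^2)$, and define

$$
d_1(a)=\sup_be^{-\kappa|n(b)-n(a)|}|\delta u|,\qquad d_2(b)=\sup_ae^{-\kappa|n(b)-n(a)|}|\delta v| .
$$

Since $n$ is bounded, $\|d_1\|_2+\|d_2\|_2$ is equivalent to the norm (5). By the Cauchy-Schwarz inequality, one iteration of the truncated equations replaces $d_1$ by at most

$$
\kappa^{-1}d_1(a)+(2/\kappa)^{1/2}\alpha_1(a)\|d_2\|_2 ,
$$

and similarly for $d_2$. For large $\kappa$ the iteration is a contraction, so the truncated system has a unique solution.

The truncated system also conserves a charge. The functions $h_1=|u|^2-|u-\hat u|^2$ and $h_2=|v|^2-|v-\hat v|^2$ have gradients $2\hat u$ and $2\hat v$ with respect to $u$ and $v$. Therefore

$$
\partial_bh_1=2\hat s\operatorname{Re}(\bar{\hat u}\hat v)=\partial_ah_2 .
$$

For $a<b$, integration over the characteristic triangle gives

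$$
\int_a^bh_1(a',b)\,da'+\int_a^bh_2(a,b')\,db'=\int_a^b(h_1+h_2)\big|_{t=0}\,dx\le Q . \tag{A2}
$$

For $b<a$ the same holds with the limits interchanged. Moreover, $h_2\ge|\hat v|^2$ and

$$
\big|\partial_b|u|^2\big|=2\,\big|\hat s\operatorname{Re}(\bar u\hat v)\big|\le|u|^2|\hat v|^2 .
$$

Gronwall's inequality and Eq. (A2) give Eq. (6) for $u$, and the argument for $v$ is the same.

With the choice $\alpha_1=e^{Q/2}|u_0|$ and $\alpha_2=e^{Q/2}|v_0|$, the truncation is therefore inactive and we obtain a solution of Eq. (A1). Equation (A2) then expresses conservation of the charge, and in the limit it gives $\|u_+\|^2+\|v_+\|^2=Q$.

Given two solutions of finite norm (5), choose $\alpha_1,\alpha_2$ to dominate both. The contraction estimate then gives uniqueness, and Lipschitz dependence on bounded sets of data. It also applies on either half-plane $\pm t\ge0$ and on any square $|a|,|b|\le\ell$.

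If $u_+$ and $v_+$ are prescribed instead of the initial data, the integrals in Eq. (A1) run over $b'>b$ and $a'<a$. The same proof applies with the weight $e^{\kappa[n(b)-n(a)]}$, and with the quadrant $a'<a$, $b'>b$ in place of the triangle. Hence the map $(u_0,v_0)\mapsto(u_+,v_+)$ is a bijection of $L^2\oplus L^2$.
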